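# A short proof of Butruille's theorems on almost Hermitian six-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butruille proved that the reduced twistor space of an almost Hermitian 6-manifold is complex exactly when the manifold is locally conformal to a Bochner-flat Kähler manifold or to the nearly Kähler sphere $S^6$. As a step, he proved that 6-manifolds of class $W_1\oplus W_4$ are locally conformally nearly Kähler. We derive both theorems directly from Cartan's structure equations. The proof needs no decomposition of curvature spaces and no structure theory of nearly Kähler manifolds.

## 1. Introduction

Let $(M,g,J)$ be a connected almost Hermitian 6-manifold, with $\omega=g(J\cdot,\cdot)$. Let $\nabla$ be its Levi-Civita connection and $\bar\nabla=\nabla-\frac12J(\nabla J)$ its canonical Hermitian connection.

The *reduced twistor space* $Z$ is the bundle of orthogonal complex structures $I\ne\pm J$ on the tangent spaces of $M$ that commute with $J$. The velocity of a curve $I(t)$ in $Z$ over $x(t)$ is described by the pair $(\dot x,\dot I)$, where $\dot I=\bar\nabla_tI$. The almost complex structure of $Z$ is
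$$\mathcal J(\dot x,\dot I)=(I\dot x,\,I\dot I).$$
Conformal equivalences are always required to preserve $J$.

**Theorem A.** *If $M$ is of Gray–Hervella class $W_1\oplus W_4$, then it is locally conformally nearly Kähler. More precisely, it is either locally conformally Kähler or globally conformal to a non-Kähler nearly Kähler manifold.*

**Theorem B.** *$\mathcal J$ is integrable if and only if $M$ is locally conformal to a Bochner-flat Kähler manifold or to the round $S^6$ with its octonionic nearly Kähler structure.*

### Previous proofs

O'Brian and Rawnsley [OR] introduced $Z$, treated high dimensions, and described the example $S^6$. Inoue [In] gave a treatment in frames, which covers dimension six when $J$ is integrable.

Theorem B and the local part of Theorem A are due to Butruille [Bu]. I know of no other proof of Theorem B. His proof uses:

- the general integrability criterion of [BO, OR];
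- the decomposition of the spaces of torsion and curvature tensors into irreducible $U(3)$-modules, with a separate argument that two curvature components vanish automatically;
- the torsion theory of $SU(3)$-structures [CS];
- Gray's constant-type theorem [Gr] and Kirichenko's parallel-torsion theorem [Ki].

In the non-Kähler case his argument shows that the nearly Kähler metric is round. Identifying $J$ then rests on the uniqueness of the nearly Kähler structure of the round sphere (see [Fr]).

Cleyton and Ivanov [CI] gave a simpler proof of Theorem A and added its global part. Martín Cabrera [MC] gave another proof. Both start from the $SU(3)$ torsion equations, prove that the Lee form is closed, and obtain the global statement by a further argument. Ignatochkina [Ig] states the local result in all dimensions greater than four.

### What is new

The statements are not new. The contribution is a short and complete proof, with three simplifications.

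1. **Integrability** is read off from five 1-forms on the unitary frame bundle. The resulting condition involves only the Riemannian curvature, and we need to solve it only for curvature tensors of Kähler type. There it says that one polynomial divides another. This replaces the representation theory.
2. **Theorem A** starts from Butruille's two exterior equations, written with one complex 3-form and without normalising the metric. Two comparisons of type give an equation $df=-f\theta$ on all of $M$, and this yields the local and global statements together. In [CI, MC] this equation is reached only after $d\theta=0$ has been proved.
3. **The sphere** is recognised by subtracting a constant-curvature tensor and reusing the lemma that handles the Kähler case. The Frobenius theorem then identifies $g$ and $J$ at once.

We use only the definition of the Gray–Hervella classes [GH] and textbook facts: Cartan's structure equations, the theorems of Frobenius and Newlander–Nirenberg, and the Nullstellensatz. The moving-frame method is classical; see Bryant [Br] for its use on almost complex 6-manifolds.

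## 2. Structure equations

Extend all tensors complex-linearly. Let $P$ be the bundle of unitary frames, that is, bases $(e_1,e_2,e_3)$ of $T^{1,0}M$ with $g(e_j,\bar e_k)=\delta_{jk}$. We identify forms on $M$ with their pullbacks to $P$. On $P$ put
$$\alpha_j=g(\cdot,\bar e_j),\qquad \kappa_{jk}=g(\nabla e_k,\bar e_j),\qquad \xi_{jk}=g(\nabla\bar e_k,\bar e_j).$$
Then $\omega=i\sum\alpha_j\wedge\bar\alpha_j$. The matrix $\kappa$ is skew-Hermitian and is the connection form of $\bar\nabla$. The matrix $\xi$ is skew-symmetric and represents $\nabla\omega$, since $(\nabla\omega)(\bar e_j,\bar e_k)=2i\xi_{jk}$.

Cartan's equations are
$$d\alpha=-\kappa\wedge\alpha-\xi\wedge\bar\alpha,\tag{1}$$
$$K=d\kappa+\kappa\wedge\kappa+\xi\wedge\bar\xi,\qquad L=d\xi+\kappa\wedge\xi+\xi\wedge\bar\kappa.\tag{2}$$
Here $K_{jk}=R(\cdot,\cdot,e_k,\bar e_j)$ and $L_{jk}=R(\cdot,\cdot,\bar e_k,\bar e_j)$, where $R(X,Y,V,W)=g([\nabla_X,\nabla_Y]V-\nabla_{[X,Y]}V,W)$. For the tensor $R_c$ of constant curvature $c$,
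$$K_{jk}=c\,\alpha_j\wedge\bar\alpha_k,\qquad L_{jk}=c\,\alpha_j\wedge\alpha_k.\tag{3}$$

**The class $W_1\oplus W_4$.** Write
$$(\xi_{23},\xi_{31},\xi_{12})^T=A\bar\alpha+B\alpha$$
with $3\times3$ matrices $A$ and $B$. A change of frame by $u\in U(3)$ acts by
$$A\mapsto(\det u)^{-1}u^TA(u^T)^{-1},\qquad B\mapsto(\det u)^{-1}u^TBu.\tag{4}$$
The Gray–Hervella components $W_1,W_2,W_3,W_4$ of $\nabla\omega$ have real dimensions $2,16,12,6$. They are, in order, the scalar and trace-free parts of $A$ and the symmetric and skew parts of $B$.

So $M$ is of class $W_1\oplus W_4$ when $A$ is scalar and $B$ is skew, that is,
$$\xi_{jk}=a\,\bar\alpha_l+b_j\alpha_k-b_k\alpha_j\qquad\text{for }(j,k,l)\text{ cyclic}.\tag{5}$$
It is nearly Kähler when moreover $b=0$, and Kähler when $a=0$ and $b=0$.

Assume (5), and put $\beta=\sum b_j\bar\alpha_j$ and $\Omega=\alpha_1\wedge\alpha_2\wedge\alpha_3$. Equation (1) becomes
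$$d\alpha_j=-\sum_m\kappa_{jm}\wedge\alpha_m+2a\,\bar\alpha_k\wedge\bar\alpha_l+ib_j\,\omega-\beta\wedge\alpha_j.\tag{6}$$
Insert this into $d\omega=2\operatorname{Re}\big(i\sum d\alpha_j\wedge\bar\alpha_j\big)$ and $d\Omega=\sum_{\rm cyc}d\alpha_j\wedge\alpha_k\wedge\alpha_l$. Since $\omega^2=2\sum_{k<l}\alpha_k\wedge\alpha_l\wedge\bar\alpha_k\wedge\bar\alpha_l$, we get
$$d\omega=\theta\wedge\omega+\Psi+\bar\Psi,\qquad\text{where }\ \theta=-2(\beta+\bar\beta),\quad \Psi=-6i\bar a\,\Omega,\tag{7}$$
$$d\Omega=(\theta-\operatorname{tr}\kappa)\wedge\Omega+a\,\omega^2.\tag{8}$$
The Lee form $\theta$ and the $(3,0)$-form $\Psi$ are determined by $d\omega$, so they are forms on $M$. Note that $\theta=0$ if and only if $b=0$.

**Conformal changes.** Let $g'=e^{2t}g$, take the frames $e'_j=e^{-t}e_j$, and put $t_j=dt(e_j)$. The formula $\nabla'_XY=\nabla_XY+dt(X)Y+dt(Y)X-g(X,Y)\operatorname{grad}t$ gives
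$$\alpha'=e^t\alpha,\qquad \kappa'_{jk}=\kappa_{jk}+t_k\alpha_j-\bar t_j\bar\alpha_k,\qquad \xi'_{jk}=\xi_{jk}+\bar t_k\alpha_j-\bar t_j\alpha_k.\tag{9}$$
Thus (5) is preserved, with $a'=e^{-t}a$ and $\theta'=\theta+2\,dt$.

## 3. Proof of Theorem A

We use three pointwise facts in dimension six. Wedging with $\omega^2$ is injective on 1-forms. Wedging with $\omega$ is injective on 2-forms. Wedging with a nonzero $(3,0)$-form is injective on $(0,q)$-forms.

Let $f=6|a|^2$, a smooth function on $M$. We claim that
$$df=-f\theta.\tag{10}$$
This holds at the zeros of $f$, because they are minima. So we work on the open set where $f>0$.

There the $(3,1)$-part of $d\Psi$ is $\gamma\wedge\Psi$ for a unique $(0,1)$-form $\gamma$. By (8), the $(2,2)$-part is $-if\omega^2$. Using the *real* 1-form $\sigma=\gamma+\bar\gamma$, we have
$$d\Psi=\sigma\wedge\Psi-if\omega^2.\tag{11}$$
Since $\omega\wedge\Psi=0$, equation (7) gives $d(\omega^2)=2\theta\wedge\omega^2$. Differentiating (11) and (7) therefore gives
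$$d\sigma\wedge\Psi=i\,(df+2f\theta-f\sigma)\wedge\omega^2,\tag{12}$$
$$d\theta\wedge\omega=(\theta-\sigma)\wedge(\Psi+\bar\Psi).\tag{13}$$

In (12), the left side has type $(3,2)$ and the right side is imaginary, so both vanish. Hence the real form $d\sigma$ has type $(1,1)$, and $\sigma=2\theta+d\log f$. In particular $d\theta=\frac12d\sigma$ has type $(1,1)$.

In (13), the left side now has type $(2,2)$ and the right side has type $(3,1)+(1,3)$, so both vanish. Hence $\sigma=\theta$, which proves (10).

Along any path, (10) is a linear homogeneous ODE for $f$. So either $f>0$ everywhere or $f\equiv0$.

- If $f>0$, the metric $fg$ has Lee form $\theta+d\log f=0$. It is nearly Kähler and not Kähler.
- If $f\equiv0$, then $d\omega=\theta\wedge\omega$, so $d\theta\wedge\omega=0$ and $d\theta=0$. Locally $\theta=-2\,dt$, and $e^{2t}g$ is Kähler. ∎

## 4. The integrability condition

For a unitary frame, put $\Pi=\operatorname{span}(e_1,\bar e_2,\bar e_3)$. The form $g$ vanishes identically on $\Pi$.

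**Lemma 1.** *Integrability of $\mathcal J$ is a conformally invariant condition. It holds if and only if $M$ is of class $W_1\oplus W_4$ and, in every unitary frame,*
$$R(X,Y,e_1,\bar e_k)=0\qquad\text{for }X,Y\in\Pi,\ k=2,3.\tag{C}$$

*Proof.* Send a frame to the complex structure $I$ whose $(-i)$-eigenspace is $\Pi$. This is a submersion of $P$ onto the component of $Z$ on which $I=-J$ on a complex line and $I=J$ on its orthogonal complement. The map $I\mapsto-I$ exchanges the two components of $Z$ and reverses $\mathcal J$. So it suffices to treat this component.

For $w\in\Pi$ we have $g(IY,w)=i\,g(Y,w)$. Hence $g(\dot x,w)$ and $g(\dot Ie_1,w)$ are $(1,0)$-covectors for $\mathcal J$. Differentiating $Ie_1=-ie_1$ gives $g(\dot Ie_1,\bar e_k)=-2i\kappa_{k1}$ for $k=2,3$. Since $\dim_{\mathbb R}Z=10$, the $(1,0)$-forms of $Z$ pull back to the span of the five independent forms
$$\bar\alpha_1,\quad\alpha_2,\quad\alpha_3,\quad\kappa_{21},\quad\kappa_{31}.$$
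So $\mathcal J$ is integrable if and only if the ideal they generate is closed under $d$. By (9), this ideal is conformally invariant.

Modulo the ideal, (1) gives
$$d\bar\alpha_1\equiv0,\qquad d\alpha_2\equiv-\xi_{23}\wedge\bar\alpha_3,\qquad d\alpha_3\equiv\xi_{23}\wedge\bar\alpha_2,$$
where we used $\bar\kappa_{1k}=-\kappa_{k1}$. Also
$$\xi_{23}\equiv A_{12}\bar\alpha_2+A_{13}\bar\alpha_3+B_{11}\alpha_1.$$
These three differentials therefore lie in the ideal exactly when $A_{12}=A_{13}=B_{11}=0$ in every frame. By (4), this says that every nonzero vector $v$ is an eigenvector of $A^T$ and satisfies $v^TBv=0$. Equivalently, $A$ is scalar and $B$ is skew.

In that case $\xi_{23}\equiv0$. As $\xi$ has zero diagonal, (2) gives $d\kappa_{k1}\equiv K_{k1}$ for $k=2,3$. Finally, $K_{k1}$ lies in the ideal exactly when it vanishes on $\Pi$, which is (C). ∎

Call a real algebraic curvature tensor $S$ *of Kähler type* if $S(\cdot,\cdot,\bar e_k,\bar e_j)=0$ for all $j,k$. Such a tensor is determined by its components $S_{j\bar kl\bar m}=S(e_j,\bar e_k,e_l,\bar e_m)$. By the Bianchi identity, these are symmetric in $j,l$ and in $k,m$.

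The Bochner tensor is the totally trace-free part of $S$. Thus $S$ is *Bochner-flat* when, for some tensor $h$,
$$S_{j\bar kl\bar m}=h_{j\bar k}\delta_{lm}+h_{l\bar k}\delta_{jm}+h_{j\bar m}\delta_{lk}+h_{l\bar m}\delta_{jk}.\tag{14}$$

**Lemma 2.** *A tensor $S$ of Kähler type satisfies (C) if and only if it is Bochner-flat. If it satisfies (C) and $\sum_lS(\cdot,\cdot,e_l,\bar e_l)=0$, then $S=0$.*

*Proof.* By its symmetries, $S$ is determined by the polynomial
$$q(x,y)=\sum S_{j\bar kl\bar m}\,x_jy_kx_ly_m.$$
Condition (C) gives $S(e_1,\bar e_2,e_1,\bar e_2)=0$ in every unitary frame. This says that $q$ vanishes wherever $\sum x_jy_j=0$. The polynomial $\sum x_jy_j$ is irreducible, so it divides $q$. The quotient is bilinear, and writing it as $4\sum h_{j\bar k}x_jy_k$ gives (14).

Conversely, (14) gives $S_{1\bar m1\bar k}=0$ for $k,m\ne1$ in every unitary frame. Together with $S(\bar e_2,\bar e_3,\cdot,\cdot)=0$, this is (C).

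For the last statement, contracting (14) over $l=m$ gives $5h+(\operatorname{tr}h)\,\mathrm{Id}=0$. Taking the trace gives $\operatorname{tr}h=0$, so $h=0$. ∎

## 5. Proof of Theorem B

**Sufficiency.** By conformal invariance, it is enough to check the models. For a Bochner-flat Kähler manifold, apply Lemmas 1 and 2.

On $S^6\subset\operatorname{Im}\mathbb O$ we have $J_xY=x\times Y$. So $(\nabla_XJ)Y$ is the tangential part of $X\times Y$, which is skew in $X,Y$ and not identically zero. Thus $S^6$ is nearly Kähler and not Kähler. Every $R_c$ satisfies (C), because $g$ vanishes on $\Pi$. By Lemma 1, $\mathcal J$ is integrable.

**Necessity.** Suppose $\mathcal J$ is integrable. By Lemma 1, $M$ is of class $W_1\oplus W_4$, and (C) holds for every metric locally conformal to $g$. If $M$ is locally conformally Kähler, the local Kähler metrics are Bochner-flat by Lemma 2, and we are done.

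Otherwise $a$ vanishes nowhere, by Section 3. Replace $g$ by $|a|^2g$, so that $\theta=0$ and $|a|=1$. By (4), the frames in which $a=1$ form a principal $SU(3)$-bundle $Q\subset P$. We work on $Q$, where $\xi_{jk}=\bar\alpha_l$ for $(j,k,l)$ cyclic.

*The metric.* On $Q$ we have $\Psi=-6i\Omega$ and $f=6$. Equation (11), with $\sigma=\theta=0$, gives $d\Omega=\omega^2$. Comparing with (8) gives $\operatorname{tr}\kappa\wedge\Omega=0$. So $\operatorname{tr}\kappa$ is a linear combination of the $\alpha_j$. It is also imaginary, and therefore
$$\operatorname{tr}\kappa=0.$$
In particular $\kappa_{22}+\kappa_{33}=\bar\kappa_{11}$. Now (2) and the conjugate of (6) give
$$L_{23}=d\bar\alpha_1+(\kappa_{22}+\kappa_{33})\wedge\bar\alpha_1+\bar\kappa_{12}\wedge\bar\alpha_2+\bar\kappa_{13}\wedge\bar\alpha_3=2\,\alpha_2\wedge\alpha_3,$$
and likewise for cyclic permutations of the indices. Equation (2) also gives
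$$\operatorname{tr}K=\operatorname{tr}(\xi\wedge\bar\xi)=2\sum\alpha_l\wedge\bar\alpha_l.$$
By (3), these two formulas say that $S=R-R_2$ is of Kähler type and has $\sum_lS(\cdot,\cdot,e_l,\bar e_l)=0$. Both $R$ and $R_2$ satisfy (C). Lemma 2 therefore gives $R=R_2$.

*The almost complex structure.* The six real components of $\alpha$ and the eight real components of $\kappa\in\mathfrak{su}(3)$ form a coframe on $Q$. By (1)–(3),
$$d\alpha=-\kappa\wedge\alpha-\xi\wedge\bar\alpha,\qquad d\kappa=-\kappa\wedge\kappa-\xi\wedge\bar\xi+2\,\alpha\wedge\bar\alpha^T.$$
Since $\xi_{jk}=\bar\alpha_l$, these equations have constant coefficients that do not depend on $M$. The argument so far applies to $S^6$ itself, and gives a bundle $Q^0\to S^6$ with a coframe $(\alpha^0,\kappa^0)$ satisfying the same equations.

It follows that the system $\alpha-\alpha^0=0$, $\kappa-\kappa^0=0$ on $Q\times Q^0$ satisfies the Frobenius condition. Its leaf through any point is locally the graph of a diffeomorphism $F$ with $F^*\alpha^0=\alpha$.

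The fibres of $Q$ and $Q^0$ are the leaves of $\alpha=0$ and $\alpha^0=0$. So $F$ descends to a local diffeomorphism from $M$ to $S^6$. This map preserves the $(1,0)$-forms and the rescaled metrics $2\sum|\alpha_j|^2$. Hence $M$ is locally conformal to $S^6$ with its octonionic structure. ∎

## References

[BO] L. Bérard Bergery, T. Ochiai, *On some generalizations of the construction of twistor spaces*, in Global Riemannian Geometry, Ellis Horwood, 1984, 52–59.

[Br] R. L. Bryant, *On the geometry of almost complex 6-manifolds*, Asian J. Math. 10 (2006); arXiv:math/0508428.

[Bu] J.-B. Butruille, *Espace de twisteurs d'une variété presque hermitienne de dimension 6*, Ann. Inst. Fourier 57 (2007), 1451–1485; arXiv:math/0503150.

[CI] R. Cleyton, S. Ivanov, *Conformal equivalence between certain geometries in dimension 6 and 7*, arXiv:math/0607487.

[CS] S. Chiossi, S. Salamon, *The intrinsic torsion of $SU(3)$ and $G_2$ structures*, in Differential Geometry, Valencia 2001, World Scientific, 2002, 115–133.

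[Fr] Th. Friedrich, *Nearly Kähler and nearly parallel $G_2$-structures on spheres*, Arch. Math. (Brno) 42 (2006), suppl., 241–243.

[GH] A. Gray, L. M. Hervella, *The sixteen classes of almost Hermitian manifolds and their linear invariants*, Ann. Mat. Pura Appl. 123 (1980), 35–58.

[Gr] A. Gray, *The structure of nearly Kähler manifolds*, Math. Ann. 223 (1976), 233–248.

[Ig] L. A. Ignatochkina, *Local structure of Vaisman–Gray manifolds*, Contemporary Mathematics and Its Applications 96 (2015), 71–81; English translation in J. Math. Sci. (2016).

[In] Y. Inoue, *The Penrose transform on conformally Bochner-Kähler manifolds*, arXiv:dg-ga/9610010.

[Ki] V. F. Kirichenko, *K-spaces of maximal rank*, Mat. Zametki 22 (1977), 465–476.

[MC] F. Martín Cabrera, *The exterior derivative of the Lee form of almost Hermitian manifolds*, arXiv:1802.07970.

[OR] N. R. O'Brian, J. H. Rawnsley, *Twistor spaces*, Ann. Global Anal. Geom. 3 (1985), 29–58.
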